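\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\U}{\mathscr U}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[The minimal faithful degree of direct products]{On the minimal faithful degree of direct products of groups and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the minimal faithful permutation degree of an arbitrary direct product of finite groups in terms of a finite table of invariants of each factor. This solves a problem that goes back to Johnson and Wright. Additivity fails for only one reason: a regular orbit of a cyclic or generalized quaternion quotient of one factor can be replaced by automorphisms of an orbit of another factor. We deduce that the minimal degree of a product, with any number of factors, is at least three quarters of the sum of the minimal degrees. The constant is best possible. The results extend to actions by partial transformations of Rhodes semisimple semigroups, in particular inverse semigroups, and of monoids whose minimal ideal is a group. For arbitrary monoids no positive constant works. We also construct a group whose direct square has less than twice its minimal degree.
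\end{abstract}

\maketitle

\section{Introduction}

Groups, semigroups and the sets they act on are finite throughout, and actions are written on the right. By Cayley's theorem every group $G$ embeds in a symmetric group. The least $n\geq 0$ for which $G$ embeds in $S_n$ is its \emph{minimal faithful degree} $\mu(G)$. For a semigroup $S$, let $m(S)$ be the least size of a set on which $S$ acts faithfully by partial transformations. The two invariants agree on groups. If $N$ is a normal subgroup of $G$, we write $\mu(G,N)$ for the least size of a $G$-set on which $N$ acts faithfully.

Work on $m(S)$ has largely aimed at reductions to group theory. Easdown~\cite{Easdown} did this for semilattices of groups and Schein~\cite{Schein} for inverse semigroups, where the answer involves the numbers $\mu(G,N)$. Margolis and Steinberg~\cite{MS} extended the reduction to the \emph{Rhodes semisimple} semigroups, those with a faithful completely reducible complex representation. Other families are treated in~\cite{CEFMPQ,CEM}.

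For groups themselves, however, the behavior of $\mu$ under direct products has not been understood. Taking disjoint unions gives
\begin{equation}\label{eq:sub}
\mu(G_1\times\cdots\times G_k)\leq \mu(G_1)+\cdots+\mu(G_k).
\end{equation}
Johnson~\cite{Johnson} proved in 1971 that equality holds for factors of coprime orders. Wright~\cite{Wright} proved it for nilpotent groups and asked whether it always holds. An example appended to his paper shows that it does not: there is a group $G$ with $\mu(G\times C_5)=\mu(G)=15$. Equality was later established for products of simple groups~\cite{EP}, for groups with central socle~\cite{Becker} and for products of degree at most $9$~\cite{ES}. Further examples of strict inequality were found in~\cite{Saunders1,Saunders2,EH}. The work closest to ours is that of Easdown, Hendriksen and Saunders~\cite{EHS} on the extreme case $\mu(G\times H)=\mu(G)$. They showed in particular that $H$ must then embed in a product of cyclic and generalized quaternion groups. We know of no earlier description of the general case, and of no bound independent of $k$ on the ratio of the two sides of~\eqref{eq:sub}.

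In this paper we give both. Let $\U$ consist of the nontrivial cyclic groups of prime power order and the generalized quaternion $2$-groups. Let $\A$ be the class of direct products of members of $\U$, including the trivial group. For $A,B\in\A$ put
\[
\delta_G(A,B)=\min_{\p\colon G\to B}\mu(G\times A,\ \ker\p\times A),
\]
the minimum being taken over homomorphisms. We prove in Theorem~\ref{t:formula} that, for all groups $G_1,\ldots,G_k$,
\begin{equation}\label{eq:formula}
\mu(G_1\times\cdots\times G_k)=\min\Bigl\{\sum_{i}\delta_{G_i}(A_i,B_i)\Bigm| \prod_i A_i\cong\prod_i B_i\Bigr\}.
\end{equation}
The pair $(A_i,B_i)$ may be confined to a finite set that depends only on $G_i$. Thus one finite table for each group determines the degree of every product in which it occurs. The formula comes from a normal form for minimal faithful actions of a product, Theorem~\ref{t:normal}, which also gives the sharp inequality
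\begin{equation}\label{eq:34}
\mu(G_1\times\cdots\times G_k)\geq \tfrac34\bigl(\mu(G_1)+\cdots+\mu(G_k)\bigr).
\end{equation}
So Wright's example is the worst possible. The normal form implies each of the additivity results listed above, and it shows that $\mu$ is additive on perfect groups and on centerless groups.

We then return to semigroups. For Rhodes semisimple semigroups, and for monoids whose minimal ideal is a group, we show that any failure of additivity of $m$ takes place in the minimal ideals. There the group-theoretic argument applies once points are counted with suitable weights. We obtain an exact formula and the bound~\eqref{eq:34} for both classes.

The paper is organized as follows. Section~\ref{s:groups} proves the normal form, \eqref{eq:formula} and \eqref{eq:34}. Section~\ref{s:semi} treats semigroups. Section~\ref{s:powers} concerns direct powers. There we show that the differences of the sequence $\mu(G^k)$ are eventually periodic, give a group with $\mu(G\times G)<2\mu(G)$, and show that~\eqref{eq:34} has no analogue for arbitrary monoids. The results that we quote are collected in an appendix.

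\section{Direct products of groups}\label{s:groups}

We count points with weights so that the same proofs will serve in Section~\ref{s:semi}. A reader interested only in groups may take every matrix below to be $[1]$. Then $\deg X=|X|$, $E_G=1$ and $d=\mu$.

A \emph{weighted group} is a group $G$ together with a finite matrix $C=(C_{\lambda\iota})_{\lambda\in\Lambda,\iota\in I}$ over $G$ that has a row of $1$'s and a column of $1$'s. Let $E_G$ be the subgroup generated by the entries. For a point $x$ of a $G$-set $X$, let $w_G(x)$ be the number of distinct vectors $(xC_{\lambda\iota})_{\iota\in I}$ as $\lambda$ runs over $\Lambda$. The \emph{degree} of $X$ is
\[
\deg_G X=\sum_{x\in X}w_G(x),
\]
and we omit the subscript when the group is clear. This is the size of the Green's quotient described in~\cite[Proposition~2.16]{MS}. For $N\trianglelefteq G$, let $d(G,N)$ be the least degree of a $G$-set on which $N$ is faithful, and put $d(G)=d(G,G)$.

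If $H$ is weighted by a $\Lambda'\times I'$ matrix $C'$, we weight $G\times H$ by the $(\Lambda\times\Lambda')\times(I\times I')$ matrix with entries $(C_{\lambda\iota},C'_{\lambda'\iota'})$. Then $E_{G\times H}=E_G\times E_H$. We regard a $G$-set as a $(G\times H)$-set by letting $H$ act trivially. By the next lemma this does not change its degree.

\begin{Lemma}\label{l:weights}
Let $G$ and $H$ be weighted groups.
\begin{enumerate}
\item For a $G$-set $X$ we have $\deg X\geq|X|$, with equality if and only if $E_G$ acts trivially.
\item Isomorphisms of $G$-sets preserve $w_G$. If $X\to X'$ is an equivariant map all of whose fibers have size $r\geq1$, then $\deg X'\leq(\deg X)/r$.
\item On a $(G\times H)$-set we have $w_{G\times H}=w_Gw_H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), compare each row with the row of $1$'s. Part (2) holds because equivariant maps do not increase weights. For (3), the vector $(xC_{\lambda\iota}C'_{\lambda'\iota'})_{\iota,\iota'}$ determines $(xC_{\lambda\iota})_\iota$ and $(xC'_{\lambda'\iota'})_{\iota'}$, because of the columns of $1$'s. Conversely it is determined by them. Indeed, if $xg=xg_1$ and $xh=xh_1$ with $g,g_1\in G$ and $h,h_1\in H$, then $xgh=xg_1h=xhg_1=xh_1g_1=xg_1h_1$.
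\end{proof}

We use this lemma without further comment. Call a transitive $G$-set $X$ \emph{tight} if there are no nonempty $G$-sets $X_1,X_2$ with
\[
\ker X_1\cap\ker X_2\leq\ker X\qquad\text{and}\qquad \deg X_1+\deg X_2\leq\deg X.
\]
Among the faithful $G$-sets of degree $d(G)$, one with the most orbits has only tight orbits. Splitting orbits in this way is an idea of Johnson~\cite{Johnson}. For $U\leq\Sym(X)$, we write $X/U$ for the set of $U$-orbits.

\begin{Lemma}\label{l:aut}
The automorphism group of a tight $G$-set $X$ has at most one subgroup of prime order.
\end{Lemma}
\begin{proof}
Suppose that $U_1\neq U_2$ are two such subgroups. The automorphism group is semiregular, so $xU_1\cap xU_2=\{x\}$ for all $x$. Then $X/U_1$ and $X/U_2$ contradict tightness.
\end{proof}

The groups in $\U$ are exactly those with a unique subgroup of prime order. They arise in the next lemma as semiregular centralizers, as they do in~\cite{EHS}.

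\begin{Lemma}\label{l:two}
Let $X$ be a tight $(G\times H)$-set, and let $P$ be the image of $G\times H$ in $\Sym(X)$. Then $G$ or $H$ is transitive on $X$. Suppose that $G$ is transitive and that the image $Y$ of $H$ is nontrivial. Then:
\begin{enumerate}
\item $Y\in\U$;
\item if $P$ is not of prime power order, then $E_H$ acts trivially on $X$ and $\deg X\geq3|Y|$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The group $H$ permutes the $G$-orbits transitively by isomorphisms of $G$-sets. So $G$ has the same kernel on a $G$-orbit $X_1$ as on $X$, and $\deg_GX_1\leq\frac12\deg X$ if $G$ is intransitive. The same holds for an $H$-orbit $X_2$. If neither group were transitive, the $G$-set $X_1$ and the $H$-set $X_2$ would contradict tightness.

Now let $G$ be transitive, so that $Y$ is semiregular. Suppose that $U\leq Y$ has prime order and is not normal in $Y$. Let $X_1$ be the $G$-set $X/U$, and let $X_2$ be the $H$-set of right cosets of $U$ in $Y$. The latter is a $|U|$-to-one image of an $H$-orbit of $X$. Hence both have degree at most $\frac12\deg X$. Since $U$ is core-free, $Y$ is faithful on $X_2$. Suppose that $g\in G$ acts trivially on $X_1$. Given $x\in X$, write $xg=xu$ with $u\in U$. For every $y\in Y$ we have $xuy=xyg\in xyU$, and so $y^{-1}uy\in U$. Therefore $u=1$, and $g$ acts trivially on $X$. This contradicts tightness.

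Thus every subgroup of prime order of $Y$ is normal in $Y$, and hence in $P$. If there were two of them, $U_1$ and $U_2$, the $(G\times H)$-sets $X/U_1$ and $X/U_2$ would contradict tightness as in Lemma~\ref{l:aut}. This proves (1).

Say that $Y$ is a $p$-group with $n$ orbits on $X$. The image of $G$ lies in the centralizer of $Y$, which is isomorphic to $Y\wr S_n$. So $P$ is a $p$-group if $n=1$ or if $n=p=2$. Assume that $P$ is not a $p$-group. As $G$ is transitive, $w_H$ has a constant value $t$ on $X$. The $G$-set $X$ and the $H$-set $Y$ have total degree
\[
\deg_GX+t|Y|\leq\Bigl(\frac1t+\frac1n\Bigr)\deg X.
\]
Since $n\geq2$, tightness forces $t=1$. That is, $E_H$ acts trivially.

Finally, $\deg X=\deg_GX$ is a multiple of $|Y|$, because $w_G$ is constant on $Y$-orbits. Suppose that $\deg X<3|Y|$. Then $n=2$ and $\deg X=|X|$. Hence $p$ is odd, $Y$ is cyclic and $E_{G\times H}$ acts trivially. Now $P$ lies in the centralizer $Y\wr S_2\cong Y\times D$, where $D$ is dihedral of order $2|Y|$. This group acts faithfully with two orbits of size $|Y|$. These two sets, regarded as $(G\times H)$-sets, contradict tightness.
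\end{proof}

\begin{Cor}\label{c:owner}
Let $X$ be a tight $(G_1\times\cdots\times G_k)$-set on which the induced permutation group is not nilpotent. Then some $G_i$ is transitive on $X$. The product $H$ of the other factors acts either trivially or through a group $Y\in\U$. In the latter case $E_H$ acts trivially and $\deg X\geq3|Y|$.
\end{Cor}
\begin{proof}
If $G_i$ is intransitive, then by Lemma~\ref{l:two} the product of the other factors is transitive and $G_i$ acts through a group of prime power order. If this held for all $i$, the induced group would be nilpotent. So some $G_i$ is transitive, and Lemma~\ref{l:two} gives the rest.
\end{proof}

We can now prove the normal form. Informally, a minimal faithful action of a product is obtained from faithful actions of the factors by deleting some orbits that are regular actions of groups in $\U$. Each of these groups acts instead by automorphisms on an orbit of another factor.

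\begin{Thm}\label{t:normal}
Let $G=G_1\times\cdots\times G_k$ be a product of weighted groups. There are $G_i$-sets $\Omega_i$, with some of their orbits designated as \emph{hosts}, and for each host $X\subseteq\Omega_i$ there are
\begin{itemize}
\item a group $Y_X\in\U$ of automorphisms of the $G_i$-set $X$,
\item an index $j(X)\neq i$, and
\item a surjective homomorphism $\psi_X\colon G_{j(X)}\to Y_X$ that is trivial on $E_{G_{j(X)}}$,
\end{itemize}
such that the following hold. Here $\p_i\colon G_i\to\prod Y_X$ has as its components the maps $\psi_X$ for the hosts with $j(X)=i$.
\begin{enumerate}
\item Let $(g_1,\ldots,g_k)$ act on each host $X\subseteq\Omega_i$ as $g_i\psi_X(g_{j(X)})$, and on the rest of $\Omega_i$ as $g_i$. This action on $\coprod_i\Omega_i$ is faithful, and its degree is $\sum_i\deg\Omega_i=d(G)$.
\item The group $\ker\p_i$ is faithful on $\Omega_i$, and $Z(G_i)\cap\ker\p_i$ is faithful on the union of the orbits of $\Omega_i$ that are not hosts.
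\item Each host satisfies $\deg X\geq3|Y_X|$.
\item If $Y_X$ is a $p$-group, then $\psi_X$ is nontrivial on a central element of order $p$. At most $\log_2|G_i|$ hosts have $j(X)=i$.
\item If $X\subseteq\Omega_i$ is a host and $Y_X$ is a $p$-group, then $G_i$ has a noncentral minimal normal $p$-subgroup that acts nontrivially on $X$ and trivially on the rest of $\Omega_i$.
\end{enumerate}
\end{Thm}
\begin{proof}
Start with a faithful $G$-set of degree $d(G)$ whose orbits are tight. Call an orbit \emph{nilpotent} if $G$ induces a nilpotent group on it. For every other orbit $X$, Corollary~\ref{c:owner} provides an index $o(X)$ with $G_{o(X)}$ transitive. We shall simplify the orbits while keeping track of the minimal normal subgroups of $G$.

Let $N$ be a noncentral minimal normal subgroup. Then $[N,G_i]\neq1$ for some $i$, so $N=[N,G_i]\leq G_i$. Thus $N$ is killed by every homomorphism from $G_i$ to a nilpotent group. By Corollary~\ref{c:owner},
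\begin{equation}\label{eq:noncentral}
\text{$N$ acts nontrivially on a non-nilpotent orbit $X$ with $o(X)=i$.}
\end{equation}

For the central minimal normal subgroups we expand a determinant, in the manner of Wright~\cite{Wright} and Becker~\cite{Becker}. For a prime $p$, let $V_p=\{z\in Z(G)\mid z^p=1\}$. This $\mathbb F_p$-space is the direct sum of the spaces $V_{p,i}=V_p\cap G_i$. By Lemma~\ref{l:aut}, for each orbit $X$ there is at most one $p$ for which $V_p$ acts nontrivially on $X$, and then it acts through a linear functional $\chi_X\colon V_p\to\mathbb F_p$. By faithfulness there are pairwise disjoint sets $\B_p$ of orbits such that $(\chi_X)_{X\in\B_p}$ is a basis of $V_p^*$.

Write $\chi_X=\sum_i\chi_{X,i}$, where $\chi_{X,i}$ is $\chi_X$ composed with the projection onto $V_{p,i}$. By multilinearity of the determinant, there is a function $j\colon\B_p\to\{1,\ldots,k\}$ such that
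\begin{equation}\label{eq:basis}
(\chi_{X,j(X)})_{X\in\B_p}\ \text{is a basis of}\ V_p^*.
\end{equation}
Call $X\in\B_p$ a host if it is not nilpotent and $j(X)\neq o(X)$. For each $p$, choose $j$ subject to~\eqref{eq:basis} so that there are as few hosts as possible. Now modify the orbits as follows.
\begin{itemize}
\item Discard the nilpotent orbits that lie in no $\B_p$.
\item Replace a nilpotent orbit $X\in\B_p$ by one of its $G_{j(X)}$-orbits, let the other factors act trivially, and put $o(X)=j(X)$.
\item On a non-nilpotent orbit $X$ that is not a host, let all factors other than $G_{o(X)}$ act trivially.
\item On a host $X$, let all factors other than $G_{o(X)}$ and $G_{j(X)}$ act trivially. Let $\psi_X\colon G_{j(X)}\to Y_X$ be the action of $G_{j(X)}$, with $Y_X$ its image.
\end{itemize}
None of these steps increases the degree. Let $\Omega_i$ be the union of the new orbits with $o(X)=i$, regarded as a $G_i$-set. For a host $X\in\B_p$ we have $\chi_{X,j(X)}\neq0$. So $Y_X$ is a nontrivial subgroup of the group $Y$ of Corollary~\ref{c:owner}, and it is a $p$-group in $\U$. That corollary gives (3) and shows that $\psi_X$ is trivial on $E_{G_{j(X)}}$.

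On the new orbit coming from $X\in\B_p$, the group $V_p$ acts through $\chi_{X,j(X)}+\chi_{X,o(X)}$ if $X$ is a host, and through $\chi_{X,j(X)}$ otherwise. Expand the determinant of these functionals by multilinearity. One term is the determinant of~\eqref{eq:basis}. Every other term corresponds to a function with fewer hosts than $j$, and so it vanishes. Hence each $V_p$ still acts faithfully. Together with~\eqref{eq:noncentral}, this shows that the new action is faithful, and (1) follows.

By~\eqref{eq:basis}, the functionals $\chi_{X,i}$ with $X\in\B_p$ and $j(X)=i$ restrict to a basis of $V_{p,i}^*$. This gives (4) and the second assertion of (2). The first assertion of (2) then follows from~\eqref{eq:noncentral}.

For (5), replace the host $X\subseteq\Omega_i$ by the $G_i$-set $X/Y_X$ together with the $G_{j(X)}$-set $Y_X$. Their total degree is at most $(\frac12+\frac13)\deg X$, so the resulting action of $G$ is not faithful. The determinant argument still applies, with $\chi_{X,j(X)}$ in the row of $X$. Hence the kernel contains a noncentral minimal normal subgroup $N$. By~\eqref{eq:noncentral}, $N$ lies in $G_i$ and acts nontrivially, hence faithfully, on $X$. It centralizes $Y_X$ and preserves each $Y_X$-orbit. Therefore it embeds in a direct power of $Y_X$ and is a $p$-group.
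\end{proof}

\begin{Thm}\label{t:34}
For all weighted groups $G_1,\ldots,G_k$,
\[
\tfrac34\sum_id(G_i)\leq d(G_1\times\cdots\times G_k)\leq\sum_id(G_i).
\]
In particular~\eqref{eq:34} holds. The constant in~\eqref{eq:34} is attained.
\end{Thm}
\begin{proof}
The upper bound comes from disjoint unions. By Theorem~\ref{t:normal}(2), $G_i$ acts faithfully on the disjoint union of $\Omega_i$ and the sets $Y_X$, for the hosts with $j(X)=i$. By (1) and (3),
\[
\sum_id(G_i)\leq d(G)+\sum_{X\ \mathrm{host}}|Y_X|\leq\tfrac43\,d(G).
\]
For sharpness, write $C_5\wr C_3=W\times C_5$, where $W=C_5^2\rtimes C_3$ with irreducible action. The group $W$ has a unique minimal normal subgroup, and a subgroup not containing it has order at most $5$. Hence $\mu(W)=15=\mu(W\times C_5)$, while $\mu(W)+\mu(C_5)=20$.
\end{proof}

The same calculation gives equality in~\eqref{eq:sub} when there are no hosts. So parts (4) and (5) of Theorem~\ref{t:normal} yield the following.

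\begin{Cor}\label{c:additive}
If the inequality~\eqref{eq:sub} is strict, then there are a prime $p$ and indices $i\neq j$ such that:
\begin{enumerate}
\item $G_i$ has a noncentral minimal normal $p$-subgroup;
\item some central element of order $p$ in $G_j$ has nontrivial image in a quotient of $G_j$ belonging to $\U$.
\end{enumerate}
In particular, equality holds if every factor is perfect or has trivial center.
\end{Cor}

This contains the additivity theorems for groups of coprime orders, nilpotent groups, products of simple groups and groups with central socle. It also applies to wreath products. If $G\neq1$ and $\Gamma\leq S_n$, then $G^n\leq G\wr\Gamma\leq S_{n\mu(G)}$. Hence $\mu(G\wr\Gamma)\geq\frac34n\mu(G)$ always, and $\mu(G\wr\Gamma)=n\mu(G)$ if $G$ is perfect or centerless.

\begin{Rmk}
We also recover the theorem of~\cite{ES} that $\mu(G_1\times G_2)\leq9$ forces additivity. With two factors, the proof of Theorem~\ref{t:normal} does not alter the hosts, so they are tight. A host with at most $9$ points consists of $n$ orbits of a group $Y$ of prime order $p$, where $(p,n)$ is $(2,3)$, $(2,4)$ or $(3,3)$. The first case is not tight, since $C_2\wr S_3\cong C_2\times S_4$. In the other two, a Sylow $p$-subgroup of the transitive factor is transitive on the $n$ orbits. So every nonzero submodule of the base group $\mathbb F_p^n$ contains the central subgroup $Y$. This contradicts Theorem~\ref{t:normal}(5).
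\end{Rmk}

We turn to the exact formula. Groups in $\A$ are weighted by the matrix $[1]$. For a weighted group $G$ and $A,B\in\A$, put
\[
\delta_G(A,B)=\min_{\p}d(G\times A,\ \ker\p\times A),
\]
where $\p$ runs over the homomorphisms $G\to B$ that are trivial on $E_G$. Let $\A(G)$ be the finite set of isomorphism types of products of at most $\log_2|G|$ members of $\U$, each of order at most $|G|$.

\begin{Lemma}\label{l:feedback}
If $A\in\A$ and $\p\colon G\to A$ is a homomorphism that is trivial on $E_G$, then $d(G)\leq d(G\times A,\ker\p\times A)$.
\end{Lemma}
\begin{proof}
Write $A=Y_1\times\cdots\times Y_r$ with $Y_t\in\U$. For each prime $p$, the set $A_p=\{a\in A\mid a^p=1\}$ is an $\mathbb F_p$-space, with one basis vector for each $p$-group among the $Y_t$. Let $\Omega$ be a $(G\times A)$-set on which $\ker\p\times A$ is faithful, and let $K$ be its kernel. The homomorphism $K\to A$ given by $(g,a)\mapsto\p(g)$ is injective. Hence the elements of $K$ of order dividing $p$ form an elementary abelian subgroup $K_p$. It follows that there is a linear map $T_p\colon A_p\to A_p$ with $T_p(\p(g))=a$ for all $(g,a)\in K_p$.

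The polynomial $\det(\operatorname{diag}(x_1,\ldots,x_s)-T_p)$, where $s=\dim A_p$, has degree at most one in each variable and contains the monomial $x_1\cdots x_s$. It is therefore nonzero at some point of $\{0,1\}^s$. So there is a projection $\pi\colon A\to A$ onto the product of some of the $Y_t$ such that $\pi-T_p$ is invertible on $A_p$ for every $p$.

Let $g\in G$ act on $\Omega$ as $(g,\pi(\p(g)))$. The degree is unchanged, since $E_G$ acts as before. Suppose that $g^p=1$ and that $g$ acts trivially. Then $(g,\pi(\p(g)))\in K_p$, so $\pi-T_p$ kills $\p(g)$. Thus $\p(g)=1$ and $(g,1)\in K$, whence $g=1$. The action is therefore faithful.
\end{proof}

\begin{Thm}\label{t:formula}
For all weighted groups $G_1,\ldots,G_k$,
\[
d(G_1\times\cdots\times G_k)=\min\sum_{i=1}^k\delta_{G_i}(A_i,B_i),
\]
where the minimum is over all $A_i,B_i\in\A$ with $\prod_iA_i\cong\prod_iB_i$. It is attained with $A_i,B_i\in\A(G_i)$ for all $i$. If $k=2$, one may require in addition that $A_1=B_2$ and $A_2=B_1$.
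\end{Thm}
\begin{proof}
Put $G=\prod_iG_i$. Suppose that $A=\prod_iA_i\cong\prod_iB_i$. Choose homomorphisms $\p_i\colon G_i\to B_i$ and $(G_i\times A_i)$-sets realizing $\delta_{G_i}(A_i,B_i)$. The $\p_i$ combine to give $\p\colon G\to A$. The disjoint union of the chosen sets is a $(G\times A)$-set on which $\ker\p\times A$ is faithful. Lemma~\ref{l:feedback} gives $d(G)\leq\sum_i\delta_{G_i}(A_i,B_i)$.

Conversely, take the data of Theorem~\ref{t:normal}. Let $B_i$ be the codomain of $\p_i$, and let $A_i$ be the product of the $Y_X$ over the hosts $X\subseteq\Omega_i$. Then $\prod_iA_i\cong\prod_iB_i$, and the condition for $k=2$ holds. Make $\Omega_i$ a $(G_i\times A_i)$-set by letting each $Y_X$ act on $X$ and fix all other points.

Suppose that $(g,a)\in\ker\p_i\times A_i$ acts trivially. Then $g$ acts on $\Omega_i$ as an automorphism of the $G_i$-set. So for $h\in G_i$, the commutator $[g,h]$ acts trivially and lies in $\ker\p_i$. By Theorem~\ref{t:normal}(2), $g$ is central. Since $g$ fixes every point outside the hosts, the same statement gives $g=1$, and then $a=1$. Hence $\delta_{G_i}(A_i,B_i)\leq\deg\Omega_i$, and these degrees add up to $d(G)$.

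Finally, $B_i\in\A(G_i)$ by Theorem~\ref{t:normal}(4). The subgroups that (5) provides for the hosts in $\Omega_i$ generate their direct product, so there are at most $\log_2|G_i|$ such hosts. Each has $|Y_X|\leq|X|\leq|G_i|$. Thus $A_i\in\A(G_i)$.
\end{proof}

The proof shows that one needs only those $(G_i\times A_i)$-sets in which the factors of $A_i$ act on distinct $G_i$-orbits. So the minimum can be computed from the subgroups $K\leq G_i$, the sections $N_{G_i}(K)/K$ and the quotients of $G_i$ in $\U$, one factor at a time.

We end the section by showing that no member of $\U$ can be omitted from Theorem~\ref{t:normal}. The existence of a group $G$ with $\mu(G\times Y)=\mu(G)$ for each $Y\in\U$ is stated in~\cite[Theorem~4.1]{EHS}. We give a separate construction because of a difficulty with the quaternion Examples~3.1 and~3.3 in the arXiv version of that paper. The commutator $[a_1,b_2]$ there is an involution supported on a single block, so the two commuting groups meet nontrivially.

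\begin{Prop}\label{p:absorb}
For each $Y\in\U$ there is a group $G$ with trivial center such that $\mu(G\times Y)=\mu(G)$.
\end{Prop}
\begin{proof}
Say that $Y$ is a $p$-group. Enlarging $Y$, we may assume that it has an element of order $p^2$. Choose $n\geq\max\{5,|Y|\}$ coprime to $p-1$. Let $\Gamma=\mathrm{PGL}_n(p)=\mathrm{PSL}_n(p)$ act on its projective space $\Pi$, which has $q\equiv1\pmod p$ points. For $y\in Y$ and a hyperplane $H$, let $y_H\in Y^\Pi$ take the value $1$ on $H$ and the value $y$ elsewhere. Let $W$ be the group generated by all the $y_H$, and put $G=W\rtimes\Gamma\leq Y\wr\Gamma$.

We claim that $\sum_{x\in\Pi}w(x)=1$ in the group algebra $\mathbb F_pY$ for each $w\in W$. We can write $w(x)=\prod_t(1+\varepsilon_t(x)(y_t-1))$, where $\varepsilon_t$ is the indicator function of the complement of a hyperplane. Expand this product and sum over $x$. Terms with at least $|Y|$ factors $y_t-1$ vanish, because the augmentation ideal is nilpotent of dimension $|Y|-1$. Each other nonconstant term has as coefficient the number of points outside a nonempty family of fewer than $n$ hyperplanes. This number is divisible by $p$, since the corresponding vectors form a union of cosets of a nonzero subspace. The constant term is $q=1$, which proves the claim.

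Hence $W$ contains no constant function other than $1$. A Singer cycle $\sigma\in\Gamma$ has order $q$ and is transitive on $\Pi$, so $C_W(\sigma)=1$. As $\Gamma$ is simple, $Z(G)=1$. Now $G$ acts faithfully on $Y\times\Pi$ and commutes with the copy of $Y$ given by left multiplication. The two groups meet trivially, so $\mu(G\times Y)\leq q|Y|$.

In a faithful $G$-set, a subgroup $\{y_H\mid y\in Y\}\cong Y$ has a regular orbit, since it has a unique subgroup of prime order. Let $O$ be the $W$-orbit containing that orbit. If $O$ is not $G$-invariant, then it has at least $q$ translates by Theorem~\ref{t:facts}(4), and there are at least $q|Y|$ points.

Otherwise $G=WL$, where $L$ is the stabilizer of a point of $O$. Take an unrefinable chain of $L$-invariant subgroups from $W\cap L$ to $W$. Since $W$ is a $p$-group, each term is normal in the next and the factors are irreducible $\mathbb F_pL$-modules. They are therefore modules for $L/(W\cap L)\cong\Gamma$. There are at least two factors, as $W$ induces a permutation of order $p^2$ on $O$. By Theorem~\ref{t:facts}(3), $L\cap W\langle\sigma\rangle$ contains a conjugate of $\sigma$, and this element fixes no nonzero vector of any factor. So each factor is a nontrivial $\Gamma$-module and has more than $q$ elements. Thus $|O|>q^2\geq q|Y|$. In both cases $\mu(G)\geq q|Y|$.
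\end{proof}

For such a product the normal form must have a host $X$, and Theorem~\ref{t:normal}(4) forces $Y_X\cong Y$.

\section{Direct products of semigroups}\label{s:semi}

In this section we consider two classes, each closed under direct products: the Rhodes semisimple semigroups, and the monoids whose minimal ideal is a group. The first contains all inverse semigroups. The second contains all commutative monoids and all monoids with zero.

Let $S$ be a semigroup with minimal ideal $K$. By Rees's theorem we may write $K=I\times G_S\times\Lambda$, with $G_S$ a group and
\[
(\iota,g,\lambda)(\iota',g',\lambda')=(\iota,gC_{\lambda\iota'}g',\lambda').
\]
We may assume that a row $\lambda_0$ and a column $\iota_0$ of $C$ consist of $1$'s. This makes $G_S$ a weighted group, and we can take $G_{S\times T}=G_S\times G_T$. If $K$ is a group, then $C=[1]$. We identify $G_S$ with $eKe$, where $e=(\iota_0,1,\lambda_0)$. Because of the column $\iota_0$, the degree of a $G_S$-set $X$ is the total number of distinct vectors $(xC_{\lambda\iota})_{\iota\in I}$ with $x\in X$ and $\lambda\in\Lambda$.

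Write $s\equiv_Kt$ if $usv=utv$ for all $u,v\in K$. Call a partial $S$-set \emph{upper} if the elements of $K$ act as the empty map and any two distinct elements $s\equiv_Kt$ act differently. Let $m^+(S)$ be the least size of an upper partial $S$-set. In the Rhodes semisimple case, the next proposition isolates the term of the minimal ideal in~\cite[Theorem~2.8]{MS}.

\begin{Prop}\label{p:split}
If $S$ is Rhodes semisimple, or if $K$ is a group, then $m(S)=d(G_S)+m^+(S)$. In the first case $m^+(S)$ is attained by a semisimple partial $S$-set.
\end{Prop}
\begin{proof}
First we note that $s\equiv_Kt$ implies $us=ut$ for all $u\in K$. If $K$ is a group, this holds because $es=ese=se$. If $S$ is Rhodes semisimple, it holds because $us\equiv_Jut$ for every regular $\mathscr J$-class $J$, trivially so when $J\neq K$.

Let $\Omega$ be a faithful partial $S$-set of size $m(S)$. If $S$ is Rhodes semisimple, choose $\Omega$ semisimple, using Theorem~\ref{t:ms}. The set $\Omega e$ is a faithful $G_S$-set. For $x\in\Omega e$, the point $\alpha=x(\iota_0,1,\lambda)$ of $\Omega K$ determines the vector $(xC_{\lambda\iota})_\iota$, since $xC_{\lambda\iota}=\alpha(\iota,1,\lambda_0)$. Hence $|\Omega K|\geq d(G_S)$.

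As $\Omega K$ is invariant, $\Omega^+=\Omega\setminus\Omega K$ is a partial $S$-set when images in $\Omega K$ are declared undefined. We show that it is upper. Certainly $K$ acts by the empty map. Let $s\equiv_Kt$ be distinct, and choose $\alpha\in\Omega$ on which they differ. By the first paragraph, $\alpha\in\Omega^+$. It suffices to show that $\alpha s$ or $\alpha t$ lies in $\Omega^+$. If $\Omega$ is semisimple, this holds because $\Omega^+$ is invariant. If $K$ is a group and neither lies in $\Omega^+$, then $\alpha s=\alpha se=\alpha te=\alpha t$, where all four may be undefined. This is a contradiction. Therefore
\[
m(S)\geq d(G_S)+|\Omega^+|\geq d(G_S)+m^+(S).
\]

Conversely, let $X$ be a faithful $G_S$-set of degree $d(G_S)$. For $x\in X$ and $r\in eK$, define $f_{x,r}\colon Ke\to X$ by $f_{x,r}(l)=x(rl)$. If $r=(\iota_0,g,\lambda)$, this function determines and is determined by the vector $(xgC_{\lambda\iota})_\iota$. So there are $d(G_S)$ such functions. The semigroup $S$ acts on them by $(fs)(l)=f(sl)$, so that $f_{x,r}s=f_{x,rs}$. If $s$ and $t$ act alike, then $rsl=rtl$ for all $r\in eK$ and $l\in Ke$. Since $K=KeK$, this gives $s\equiv_Kt$. The disjoint union of this $S$-set with any upper one is thus faithful. Hence equality holds throughout the last display.
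\end{proof}

\begin{Prop}\label{p:upper}
If $S$ and $T$ are both Rhodes semisimple, or are both monoids whose minimal ideal is a group, then $m^+(S\times T)=m^+(S)+m^+(T)$.
\end{Prop}
\begin{proof}
Let $K$ and $L$ be the minimal ideals of $S$ and $T$, with idempotents $e\in K$ and $f\in L$. The minimal ideal of $S\times T$ is $K\times L$, and $\equiv_{K\times L}$ is computed coordinatewise. Disjoint unions give $m^+(S\times T)\leq m^+(S)+m^+(T)$.

Let $\Omega$ be an upper partial $(S\times T)$-set of least size, chosen semisimple in the first case. We claim that the invariant subsets $\Omega_S=\Omega(S\times L)$ and $\Omega_T=\Omega(K\times T)$ are disjoint. In the first case both are unions of transitive components, and a common component $O$ would satisfy
\[
O=O(S\times L)(K\times T)\subseteq O(K\times L)=\emptyset.
\]
In the second case a common point would be fixed by $(1,f)$ and $(e,1)$, hence by $(e,f)$, which is impossible.

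Let $s\in S$ act on $\Omega_S$ as $(s,f)$. Then $K$ acts by the empty map. If $s\equiv_Kt$ are distinct, then $(s,f)$ and $(t,f)$ differ on some $\alpha\in\Omega$. In the first case the component of $\alpha$ meets $\Omega_S$, so $\alpha\in\Omega_S$. In the second case they also differ on $\alpha(1,f)\in\Omega_S$. So $\Omega_S$ is an upper partial $S$-set. By symmetry $\Omega_T$ is an upper partial $T$-set, and the result follows.
\end{proof}

Combining these two propositions with Theorems~\ref{t:34} and~\ref{t:formula} gives the following.

\begin{Thm}\label{t:semi}
Suppose that $S_1,\ldots,S_k$ are all Rhodes semisimple, or are all monoids whose minimal ideal is a group. Put $G_i=G_{S_i}$. Then
\[
m(S_1\times\cdots\times S_k)=\sum_i\bigl(m(S_i)-d(G_i)\bigr)+\min\sum_i\delta_{G_i}(A_i,B_i),
\]
where the minimum is over $A_i,B_i\in\A(G_i)$ with $\prod_iA_i\cong\prod_iB_i$. Moreover,
\[
m(S_1\times\cdots\times S_k)\geq\sum_im(S_i)-\tfrac14\sum_id(G_i)\geq\tfrac34\sum_im(S_i).
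\]
\end{Thm}

For example, the minimal ideal of an inverse semigroup is a group, isomorphic to its maximal group image. So $m$ falls short of additivity on a product of inverse semigroups by exactly as much as $\mu$ does on the product of their maximal group images.

\section{On the minimal degree of a direct power}\label{s:powers}

It is shown in~\cite{EHS} that the sequence $\mu(G^k)$ is strictly increasing when $G\neq1$. By~\eqref{eq:34} it lies between $\frac34k\mu(G)$ and $k\mu(G)$. The finiteness in Theorem~\ref{t:formula} gives more.

\begin{Thm}
For every group $G$ there is $r\geq1$ such that $\mu(G^{k+r})=\mu(G^k)+\mu(G^r)$ for all sufficiently large $k$.
\end{Thm}
\begin{proof}
Put $f(k)=\mu(G^k)$. Record a family of pairs $(A_i,B_i)$ from $\A(G)^2$ by its vector of multiplicities. By the Krull--Schmidt theorem, the condition $\prod A_i\cong\prod B_i$ is a homogeneous system of integer linear equations in this vector. Its nonnegative integer solutions form a finitely generated monoid. Let $k_0$ be the largest coordinate sum of a generator. Writing an optimal family as a sum of generators and applying Theorem~\ref{t:formula} to each, we obtain a partition $k=\sum k_t$ with $1\leq k_t\leq k_0$ and $f(k)=\sum f(k_t)$.

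Choose $r$ with $1\leq r\leq k_0$ minimizing $f(r)/r$. Any $r$ parts include a nonempty subfamily whose sum is divisible by $r$. This subfamily can be replaced by parts equal to $r$ without increasing $\sum f(k_t)$. So we may assume that fewer than $r$ parts differ from $r$. If $k>rk_0$, then some part equals $r$, and $f(k)\geq f(k-r)+f(r)$. The reverse inequality is~\eqref{eq:sub}.
\end{proof}

The next example shows that it can pay to represent two copies of one group in different ways.

\begin{Thm}
There is a group $G$ with $\mu(G)=160$ and $\mu(G\times G)\leq315$.
\end{Thm}
\begin{proof}
Let $Q=C_3^3$. Its $13$ subgroups of index $3$ are the points of a projective plane of order $3$, in which a line consists of those containing a given subgroup of order $3$. Choose twelve points $Q_1,\ldots,Q_{12}$. Let $M_t$ be the two-dimensional irreducible $\mathbb F_5Q$-module with kernel $Q_t$. Put
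\[
H=(M_1\oplus\cdots\oplus M_{12})\rtimes Q,\qquad G=H\times C_5^6.
\]
The regular module $\mathbb F_5Q$ contains $\mathbb F_5\oplus M_1\oplus\cdots\oplus M_{12}$. So $H\times C_5$ embeds in $C_5\wr Q$, which acts faithfully on $135$ points. Since $(M_t\rtimes Q/Q_t)\times C_5\cong C_5\wr C_3$, the group $H\times C_5^{12}$ acts faithfully on $12\cdot15=180$ points. Hence $\mu(G)\leq135+25=160$ and $\mu(G\times G)\leq135+180=315$.

For the lower bound, write $G=M\rtimes Q$ with $M$ the Sylow $5$-subgroup. Take a faithful $G$-set of least size with tight orbits. Let $X$ be an orbit on which $M$ acts nontrivially, let $L$ be a point stabilizer, and let $R$ be the image of $L$ in $Q$. The $R$-module $M/(L\cap M)$ is irreducible. Otherwise Maschke's theorem would express $L$ as the intersection of two larger subgroups, against tightness. So this module is either trivial of dimension $1$, or of dimension $2$ with kernel of index $3$ in $R$. In either case its kernel $R_X$ satisfies
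\[
|X|\geq5\,|Q:R_X|.
\]
If $M_t$ acts nontrivially on $X$, then $M_t$ maps onto $M/(L\cap M)$, and so $R_X=R\cap Q_t\leq Q_t$.

By Lemma~\ref{l:aut}, the central subgroup $C_5^6$ acts nontrivially on at least six orbits. If some $R_X$ is trivial, the $G$-set therefore has at least $135+25=160$ points. Otherwise, suppose that $u$ of the groups $R_X$ have order $3$ and that $v$ have order $9$. Each $M_t$ acts nontrivially on some orbit, so the twelve chosen points are covered by $u$ lines and $v$ points. Any two lines meet, so $u$ lines cover at most $3u+1$ points. Hence $3u+v\geq11$, and the $G$-set has at least $45u+15v\geq165$ points.
\end{proof}

Finally, direct powers show that Theorem~\ref{t:semi} needs a hypothesis on the semigroups.

\begin{Prop}
There are idempotent monoids $M_k$ with $m(M_k^k)/(k\,m(M_k))\to0$.
\end{Prop}
\begin{proof}
Let $M_k=\{1,z_1,\ldots,z_k\}$, where $z_az_b=z_a$. Then $m(M_k)\to\infty$, since $|M_k|\to\infty$. Take $2k$ points $x_1,\ldots,x_k,y_1,\ldots,y_k$. Let an element of $M_k^k$ fix every $y_a$. Let it fix $x_i$ if its $i$th coordinate is $1$, and send $x_i$ to $y_a$ if that coordinate is $z_a$. This is a faithful action, so $m(M_k^k)\leq2k$.
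\end{proof}

\appendix

\section{Background on groups and Rhodes semisimple semigroups}

We list here, without proofs, the results quoted above. For the first theorem, see~\cite{DM} for (1), \cite{Gorenstein} for (2) and (3), and~\cite[Theorem~5.2.2]{KL} for (4). Parts (3) and (4) are used only in Proposition~\ref{p:absorb}.

\begin{Thm}\label{t:facts}
\leavevmode
\begin{enumerate}
\item The centralizer in $\Sym(X)$ of a transitive group is semiregular. The centralizer of a semiregular group $Y$ with $n$ orbits is isomorphic to $Y\wr S_n$, and its base group consists of the elements preserving each orbit.
\item A group has exactly one subgroup of prime order if and only if it belongs to $\U$.
\item If $W$ is a normal Sylow subgroup of a group, then complements to $W$ exist and are conjugate. If $\sigma$ is an automorphism of $W$ of order coprime to $|W|$ and $C_W(\sigma)=1$, then $\sigma$ fixes no nontrivial element of any $\sigma$-invariant section of $W$.
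\item For $n\geq5$, every proper subgroup of $\mathrm{PSL}_n(p)$ has index at least $(p^n-1)/(p-1)$.
\end{enumerate}
\end{Thm}

For Green's relations and Rees's theorem we refer to~\cite{RS}. Let $J$ be a regular $\mathscr J$-class of a semigroup $S$. One writes $s\equiv_Jt$ when, for all $u,v\in J$, the products $usv$ and $utv$ are equal or both lie outside $J$. The semigroup is \emph{Rhodes semisimple} if these congruences together separate its elements.

A \emph{partial $S$-set} is a set with an action of $S$ by partial transformations. It is \emph{semisimple} if it is a disjoint union of invariant subsets $O$, its \emph{transitive components}, such that $\alpha S=O$ for all $\alpha\in O$. Every invariant subset is then a union of components.

\begin{Thm}\label{t:ms}
\leavevmode
\begin{enumerate}
\item \textup{(Rhodes~\cite{Rhodes}.)} A semigroup is Rhodes semisimple exactly when it has a faithful completely reducible complex representation.
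\item \textup{(Margolis and Steinberg~\cite[Corollary~2.3]{MS}.)} A Rhodes semisimple semigroup $S$ has a faithful semisimple partial $S$-set of size $m(S)$.
\end{enumerate}
\end{Thm}

Taking direct sums of representations in (1) shows that the Rhodes semisimple semigroups are closed under direct products.

\end{document}
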